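# Hardness of Approximation for the Sliding Puzzle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $(N^2-1)$-puzzle, numbered tiles fill an $N\times N$ board except for one hole, and a move slides a tile into the hole. Ratner and Warmuth proved in 1986 that finding a shortest solution is NP-hard, and they approximated it within a constant factor. We show that this factor cannot be pushed arbitrarily close to $1$: unless P = NP, the puzzle has no polynomial-time approximation scheme. Its approximability is thus settled up to the value of the constant.

The gap appears already at the Manhattan lower bound. It is NP-hard to tell whether this bound is almost attained or missed by a constant factor.

## 1 Introduction

For many reconfiguration problems it is easy to decide whether a target can be reached, and hard to reach it quickly. One then asks how close to the optimum an efficient algorithm can get. We study this question for the 15-puzzle on large boards.

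The board is an $N\times N$ grid of *sites*. One site is empty and is called the *hole*. Each other site holds a tile with its own target site. A *move* slides a tile into the hole from an adjacent site, so a sequence of moves is a walk of the hole. Solvability is decided by a parity test [20]. We write $\mathrm{OPT}$ for the length of a shortest solution and $\mathrm{MD}$ for the sum of the Manhattan distances of the tiles to their targets. Clearly $\mathrm{OPT}\ge \mathrm{MD}$.

Ratner and Warmuth [19] proved that computing $\mathrm{OPT}$ is NP-hard, even up to an additive constant, and gave a constant-factor approximation. Demaine and Rudoy [6] found a simpler reduction from the rectilinear Steiner tree problem, which itself has an approximation scheme [1]. The worst-case value of $\mathrm{OPT}$ is $\Theta(N^3)$ [18], and Zhong [21] achieves an additive error of $o(N^3)$. To our knowledge, it has been open since [19] whether the puzzle has a polynomial-time approximation scheme.

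**Our results.** We answer this question in the negative.

**Theorem 1 (Lower Bound).** *There is a constant $\delta>0$ such that, for every fixed $0<\alpha<\delta$, it is NP-hard to distinguish between the following cases for a solvable instance of the $(N^2-1)$-puzzle:*

1. $\mathrm{OPT}\le(1+\alpha)\,\mathrm{MD}$.
2. $\mathrm{OPT}\ge(1+\delta)\,\mathrm{MD}$.

*Hence no polynomial-time algorithm has an approximation factor below $1+\delta$, unless P = NP.*

Together with [19], this shows that the best achievable factor is a constant larger than $1$. Our $\delta$ is tiny, and we make no attempt to estimate it.

The difficulty is that the board is planar and has no obstacles. A wire drawn on it can be cut at constant cost, and the hole can switch between nearby wires. We therefore transmit information through the *order in time* of the moves. A front of far-travelling tiles sweeps across a region, and its position tells the hole whether to go up or down next. Several such regions are stacked, and the hole has to serve all of them with the same sequence of trips. Each region is swept twice, and the first sweep leaves information for the second.

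Section 2 shows that small errors in a configuration are cheap to repair. A sweep preserves order, so we need a gap problem on graphs made of few order-preserving matchings; Section 3 provides it. Section 4 reduces it to a problem on tapes. Section 5 draws the tapes on the board, and Sections 6 and 7 prove the two directions of this reduction. Section 8 combines the parts.

**Related concepts.** The puzzle can be played on any graph [20], and Goldreich [12] showed that minimizing the number of moves is NP-hard there. Moving chips along free paths is APX-hard on general graphs [5].

In *token swapping*, any two adjacent tokens may be exchanged. Miltzow et al. [16] proved APX-hardness on general graphs, and Hiken and Wein [15] improved the constant. We borrow a technique from [16]: the budget is matched to the sum of distances, so that filler tokens, which can afford hardly any moves, confine a few long-range tokens to prescribed paths. The gap reductions just mentioned are free to choose the underlying graph, whereas ours is given. The link between tapes and order-preserving matchings goes back to work on pushdown graphs [10].

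## 2 Repairing Small Errors

We begin with an upper bound of the kind that underlies the algorithm in [19].

**Lemma 2.** *Let two configurations have the hole in the same corner and differ by an even permutation that moves the tiles by total distance $\Delta$. Suppose that the corner and all sites where they differ lie in a connected set of $T$ sites. Then $O(\Delta+T)$ moves transform one into the other.*

*Proof.* A transposition of two sites at distance $\ell$ is a product of $2\ell-1$ transpositions of adjacent sites, along a shortest path that avoids the corner. Decompose each cycle of the permutation in this way, and order the cycles along a depth-first traversal of the connected set. By inserting trivial products $\sigma\sigma$, we obtain a product of $O(\Delta+T)$ adjacent transpositions in which consecutive factors are at bounded distance. The number of factors is even, and we group them into consecutive pairs.

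The hole visits the pairs in order. We keep the invariant that the actual configuration arises from the current partial product by sliding the hole from the corner along a simple path. To go to a neighboring site, we extend this path, or retrace it if it already contains that site. This costs at most two moves per step, amortized.

Every tile is within distance one of its place in the partial product. So the next pair is an even permutation of tiles in a rectangle of bounded size around the hole, and it can be performed in $O(1)$ moves [20]. At the end we retrace the path. ∎

## 3 Reduction to a Monotone Coloring Problem

Our first auxiliary problem depends on two constants $d$ and $\gamma>0$.

> **Monotone Gap Coloring**
> **Input:** A graph $G=(V,E)$ with a linear order on $V$ and a partition of $E$ into $d$ classes. Each class consists of the edges from a *tail* $v$ to the *head* $\psi(v)$, for a strictly increasing partial map $\psi$.
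> **Question:** Is $G$ 3-colorable, or does every 3-coloring leave at least $\gamma|V|$ edges monochromatic?

We use the PCP theorem [2] and two further results.

**Theorem 3 (Bourgain and Yehudayoff [4]).** *There are constants $d_0$ and $c_0>0$ such that for every $m$ one can construct in polynomial time strictly increasing partial maps $\psi_1,\dots,\psi_{d_0}$ on $\{1,\dots,m\}$ with $|\bigcup_i\psi_i(S)|\ge(1+c_0)|S|$ whenever $|S|\le m/2$.*

This is stated in [4] for large $m$. For bounded $m$, use one map for each pair of elements.

**Theorem 4 (Assignment testers [7]; see also [3, 8]).** *There is a constant $c_1>0$ and a polynomial-time algorithm that turns a circuit into a list of tests, each reading $O(1)$ bits of the input and of an auxiliary string, such that the following holds. For an accepted input, some auxiliary string passes all tests. For an input at relative distance at least $\xi$ from every accepted input, each auxiliary string fails a fraction at least $c_1\xi$ of the tests.*

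**Lemma 5.** *For suitable constants $d$ and $\gamma$, Monotone Gap Coloring is NP-hard.*

*Proof.* We start from a 3SAT formula with $\nu$ variables that is either satisfiable or has a constant fraction of violated clauses under every assignment.

*Step 1: checks that commute with translations.* Let $b=\lceil\log \nu\rceil$, $m=\lceil\log\nu/\log b\rceil$ and $D=mb$, and let $p$ be a prime between $10D$ and $20D$. Choose distinct points $v_1,\dots,v_\nu\in\{1\}\times\{0,\dots,b-1\}^m$. For an assignment $a$, homogenizing its low-degree extension gives a homogeneous polynomial $f$ of degree $D$ on $\mathbb F_p^{m+1}$ with $f(v_i)=a_i$. For *every* $x$, the polynomial $t\mapsto f(x+tv_i)$ has degree at most $D$, and its coefficient of $t^D$ is $a_i$.

Encode univariate polynomials of degree at most $D$ by their $p$ values, each written in the Hadamard code. The relative distance is at least $0.45$. For a clause $C$, consider the circuit that accepts three codewords if their coefficients of $t^D$ are bits satisfying $C$. Apply Theorem 4, and repeat tests so that all clauses have equally many. The auxiliary strings and the Hadamard codewords have length at most $\ell=(\log\nu)^{O(1)}$.

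Let $m'=\lceil\sqrt{\log\nu}\,\rceil$. For a large constant $g$ there are distinct $g$-element sets $S_1,\dots,S_\ell\subseteq\{1,\dots,m'\}$. Encode $u\in\{0,1\}^\ell$ by the function $\hat u(z)=\sum_j u_j\prod_{i\in S_j}z_i \bmod 2$ on $\mathbb Z^{m'}$. Taking finite differences, we get for *every* $z$
$$u_j=\sum_{I\subseteq S_j}\hat u(z+\mathbf 1_I)\bmod 2.\tag{1}$$

We use Boolean tables on $\mathbb Z^{m+1}\times\mathbb Z^{m'}$: one table $F$, and one table $\Pi_C$ for each clause. The intention is that $F(x,\cdot)$ encodes the Hadamard codeword of $f(x)$, and that $\Pi_C(x,\cdot)$ encodes the auxiliary string for the three lines of $C$ through $x$.

For a clause $C$, a test $\theta$ and a point $w=(x,z)$, the *check* $(C,\theta,w)$ performs $\theta$. It obtains its bits by (1) from $F(x+tv_i,\cdot)$ and $\Pi_C(x,\cdot)$. It makes $O(1)$ queries. The $j$-th query reads position $w+y$ of some table, where the table and the offset $y$ depend only on the *query type* $(C,\theta,j)$. The coordinates of $y$ lie between $0$ and $pb$.

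Let $w$ range over a cube $X$ of side $2pb(m+1+m')$. Then $|X|$ is polynomial in $\nu$, and all queried positions lie in a cube $X'$ with $|X'|\le2|X|$.

If the formula is satisfiable, the intended tables pass all checks. Otherwise, fix arbitrary tables and a point $w$. Formula (1) yields a word for the line through $x$ in direction $v_i$, and this word does not depend on the clause. Set $a_i=1$ if a nearest codeword has coefficient $1$ at $t^D$, and $a_i=0$ otherwise. For a clause violated by $a$, the three words are at relative distance at least $0.45/6$ from every accepted input. So a constant fraction of the checks at $w$ fails.

*Step 2: monotone constraints.* We replace repeated queries by copies joined by an expander, as in [17]; the ordering of the copies follows the monotone replacement product [9].

Sort the query types by their table, with $F$ first and the $\Pi_C$ in the order of the clauses, and then lexicographically. Introduce a variable $(\kappa,w')$ for each query type $\kappa$ and each $w'\in X'$, ordered lexicographically. The $j$-th query of $(C,\theta,w)$ now reads the variable $((C,\theta,j),w+y)$. The query types of each table form an interval. Put the maps of Theorem 3 on each such interval, and add the constraints $(\kappa,w')=(\psi_i(\kappa),w')$.

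Group these equalities by $i$. Group the checks by their predicate and by the set of queries that go to $F$. There are $O(1)$ groups. In each group, listed lexicographically, the $j$-th variable is a strictly increasing function of the constraint.

Given an assignment, define the tables by majority over the copies of each entry. By expansion, the number of minority copies is at most $1/c_0$ times the number of violated equalities. Each variable occurs in at most one check, and the number of variables is linear in the number of checks. So a constant gap remains.

*Step 3: colors.* Give each variable a triangle with vertices *true*, *false* and *neutral*, and a vertex adjacent to *neutral*. Give each constraint a gadget of constant size, built from the standard parts in [11]. It forces the triangles of its variables to be colored alike and the resulting truth values to satisfy the constraint.

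Order the vertices first by their role, which includes the group, and then by their variable or constraint. The edges between two given roles form $O(1)$ strictly increasing partial maps. Each monochromatic edge spoils $O(1)$ constraints, so the gap is preserved. ∎

## 4 Reduction to a Tape Problem

A *tape* is a sequence of *fields*. Each field has a letter, $\mathsf U$ or $\mathsf D$, and is owned by sweep 1, by sweep 2, or by both. It is *private* in the first two cases and *shared* in the third. Sweep 1 reads its fields from left to right. Afterwards, sweep 2 reads its fields from right to left.

A *reading at scale $K$* chooses a number $m(f,s)\in\{0,\dots,K\}$ for each field $f$ and each owner $s$. Its *word* $\omega$ arises by writing the letter of $f$ exactly $m(f,s)$ times when sweep $s$ reads $f$. Let $m(f)=\sum_s m(f,s)$.

A family of tapes is *solvable* if every field can be awarded to one of its owners so that all tapes give the same word, with one letter per awarded field. Given $n$, an *$\eta$-solution* consists of a scale $K$, a word $\Omega$, and for each tape a random reading whose word is always a subsequence of $\Omega$, such that
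$$\mathbb E\,(|\Omega|-|\omega|)\le\eta Kn\qquad\text{and}\qquad\sum_f|K-\mathbb E\,m(f)|\le\eta Kn .$$

> **Tape Alignment**
> **Input:** A number $n$ and $k$ tapes with the following properties.
> 1. All tapes have the same number $N_U$ of $\mathsf U$-fields and the same number $N_D$ of $\mathsf D$-fields.
> 2. On each tape, the fields read by sweep 1, followed by those read by sweep 2, split into $n$ *frames*. A frame consists of a *carrier* of $A$ private $\mathsf U$-fields, a *signal* of at most $B$ fields, and another such carrier.
>
> **Question:** Are the tapes solvable, or do they have no $\eta$-solution?

To keep the tapes in step, we use synchronization strings.

**Theorem 6 (Haeupler and Shahrasbi [13, 14]).** *For every $\zeta>0$ there is a $Q$ such that a string $S\in\{0,\dots,Q-1\}^n$ with the following property can be computed in polynomial time. Every strictly increasing partial map $\varphi$ with $S_{\varphi(i)}=S_i$ has $\varphi(i)\ne i$ for at most $\zeta n$ indices.*

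**Lemma 7.** *There are constants $k$, $B$ and $\eta>0$ such that Tape Alignment is NP-hard for every constant $A\ge10B$.*

It is important that $B$ and $\eta$ do not depend on $A$.

*Proof.* Let $G$ be an instance of Monotone Gap Coloring. List 1 contains the edges, class by class and in increasing order within a class. List 2 contains the vertices in order. We use $k=2d+1$ tapes, each with an order-preserving matching between the two lists. Tape 0 has the empty matching. For each class, one tape matches its edges to their tails, and one tape matches them to their heads.

For each tape, merge the two lists into one order in which matched items coincide. For each unmatched item, insert a new *blank* at the corresponding place of the other list, and match the two. After doing this for all tapes, the lists have $n\le(k+1)(d+1)|V|$ items in total. Each tape has an order-preserving matching that covers everything except the blanks of the other tapes.

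Number the items in list 1 from left to right and then in list 2 from right to left. Item $i$ will be frame $i$ on every tape. Take $S$ from Theorem 6, let $\ell_i=10+S_i$, and let $B=2Q+50$.

For a coloring $c\colon V\to\{-1,0,1\}$, the intended word of frame $i$, from left to right, is $\mathsf U^A\mathsf D^{\ell_i}\,I\,\mathsf D^{\ell_i}\mathsf U^A$. The two runs $\mathsf D^{\ell_i}$ are its *headers*, and the inner word $I$ is as follows.

| item | inner word |
|---|---|
| edge with tail color $a$ and head color $b$ | $\mathsf U^{5+a}\,\mathsf D^3\,\mathsf U^{5+b-a}\,\mathsf D\,\mathsf U^{5-b}$ |
| vertex with color $c$ | $\mathsf U^{5-c}\,\mathsf D^3\,\mathsf U^{5+c}$ |
| blank | $\mathsf U^5$ |

A tape is a concatenation of *blocks*, in an order consistent with both lists. The block of an unmatched blank spells its word with private fields. We write the owner of a field as a subscript, with $*$ for shared fields. Matched items $i$ and $j$, from lists 1 and 2, get the block
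$$\mathsf U_1^A\mathsf D_1^{\ell_i}\mathsf U_2^A\mathsf D_2^{\ell_j}\ \cdot\ \text{middle}\ \cdot\ \mathsf D_1^{\ell_i}\mathsf U_1^A\mathsf D_2^{\ell_j}\mathsf U_2^A .$$

| matched items | middle |
|---|---|
| edge, blank | $\mathsf U_1^4\,\mathsf U_*^2\,\mathsf D_1^3\,\mathsf U_1^3\,\mathsf U_*^4\,\mathsf D_1\,\mathsf U_1^4\,\mathsf U_*^2\,\mathsf U_2$ |
| blank, vertex | $\mathsf U_2^4\,\mathsf U_*^2\,\mathsf D_2^3\,\mathsf U_2^4\,\mathsf U_*^2\,\mathsf U_1^3$ |
| edge, its head | $\mathsf U_1^4\,\mathsf U_*^2\,\mathsf D_1^3\,\mathsf U_1^3\,\mathsf U_*^4\,\mathsf U_2^2\,\mathsf D_1\,\mathsf D_2^3\,\mathsf U_1^4\,\mathsf U_2^4\,\mathsf U_*^2$ |
| edge, its tail | $\mathsf U_1^4\,\mathsf U_2^4\,\mathsf U_*^2\,\mathsf D_1^3\,\mathsf U_1^3\,\mathsf D_*\,\mathsf U_1\,\mathsf D_*\,\mathsf U_1^2\,\mathsf D_*\,\mathsf U_1\,\mathsf D_*\,\mathsf U_1^2\,\mathsf U_2^4\,\mathsf U_*^2$ |

Each block has as many fields of each letter as the intended words of its items. So both input properties hold.

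[⇒] Let the coloring be proper. We award the shared fields as follows.

- In the first and third rows, sweep 1 gets $1+a$, $2+b-a$ and $1-b$ fields of the three shared groups.
- In the second row, sweep 2 gets $1-c$ and $1+c$ fields of the two groups.
- In the last row, sweep 1 gets $1+a$ and $1-a$ of the shared $\mathsf U$-fields, and one shared $\mathsf D$-field. The four candidates lie $3$, $4$, $6$ and $7$ letters $\mathsf U$ after $\mathsf D_1^3$. Since $a\ne b$, one of these numbers is $5+b-a$.

The other sweep gets the rest. Every frame then has its intended word.

[⇐] Consider an $\eta$-solution, and let $\tau=10^{-3}$. Fix an embedding into $\Omega$ for the word of each reading, and call the remaining letters of $\Omega$ *extra*. The *defect* of a reading is the number of extra letters plus the sum of $K-m(f)$ over the private fields. Its expectation is at most $2\eta Kn$.

Cut $\Omega$ into $n$ intervals, the $i$-th containing the letters of frame $i$. A frame is *intact* if its interval has at most $\tau K$ extra letters and its private fields lose at most $\tau K$ letters in total. At most $\text{defect}/(\tau K)$ frames are not intact.

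Fix a reading $\rho_0$ of tape 0 with defect at most $2\eta Kn$, and let $\rho$ be the random reading of another tape. Call frame $i$ *covered* if it is intact in $\rho_0$ and its interval meets only intervals of intact frames of $\rho$. An intact frame has at least $(2A-1)K$ letters. So a frame of $\rho$ with $x$ extra letters meets at most $4+x/K$ intact frames of $\rho_0$. Hence at most $12\eta n/\tau$ frames are uncovered in expectation.

Let $i$ be covered. Its signal spans at most $(B+1)K$ letters of $\Omega$ and contains more than $9K$ letters $\mathsf D$. Therefore it overlaps the signal of a frame $i'$ of $\rho$. Since $A\ge 10B$, both signals lie inside the intervals of both frames.

A *bump* is the set of letters contributed by a maximal run of $\mathsf D$-fields in a frame. The *distance* of two bumps is the number of letters $\mathsf U$ of the reading between them. In an intact frame, a bump spans at most $\tau K$ letters $\mathsf U$ of $\Omega$. Different bumps are separated by a private $\mathsf U$-field, and hence by at least $(1-\tau)K$ such letters.

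Consequently, each bump of $i$ or $i'$ with at least $K/2$ letters shares letters with exactly one bump of the other frame, its *partner*. Passing to partners changes sizes and distances by at most $\tau K$.

Headers have more than $9K$ letters, and other bumps have at most $4K$. So headers are partners of headers, and $S_i=S_{i'}$. The map $i\mapsto i'$ is strictly increasing. By Theorem 6, all but $\zeta n$ covered frames have $i'=i$. We call these frames *aligned*.

We now read off real numbers from $\rho_0$. For a vertex $v$, let $(5-c_v)K$ be the distance from the left header to the inner bump. For an edge $e$, let $(5+a_e)K$ and $(10+b_e)K$ be the distances from the left header to the two inner bumps. If the frame of $v$ is intact, then $-1\le c_v\le1+\tau$. Color the vertices by cutting the real line at $\pm1/3$.

Call a block *sound* if its frames are both aligned with probability at least $1-\tau$, and its fields satisfy $\sum_f|K-\mathbb E\,m(f)|\le\tau K$. By Markov's inequality, at most $k(\zeta/\tau+13\eta/\tau^2)n$ blocks of matched items on the tapes other than tape 0 are unsound. We choose $\zeta$ and $\eta$ so that this is less than $\gamma|V|$.

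Let $e$ have tail $u$ and head $v$, and suppose that its blocks with $u$ and with $v$ are sound. In the block with $u$, let $t_s$ be the number of letters that sweep $s$ takes from the first two shared fields. When both frames are aligned,
$$|t_1-(1+a_e)K|\le2\tau K\qquad\text{and}\qquad|t_2-(1-c_u)K|\le2\tau K .$$
Moreover, $|\mathbb E(t_1+t_2)-2K|\le\tau K$ and $0\le t_1+t_2\le4K$. Hence $|a_e-c_u|\le9\tau$. The same argument for the first six shared fields of the block with $v$ gives $|b_e-c_v|\le17\tau$.

Finally, in the block with $u$, the partner of the short bump of $e$ comes from one of the four shared $\mathsf D$-fields. So $5+b_e-a_e$ is within $2\tau$ of $3$, $4$, $6$ or $7$. Altogether $|c_u-c_v|\ge1-28\tau$, and $u$ and $v$ have different colors. Thus fewer than $\gamma|V|$ edges are monochromatic. ∎

## 5 Reduction to the Sliding Puzzle

Take an instance of Tape Alignment and a small constant $\varepsilon>0$. We may assume that $n$ is large in terms of $\varepsilon$, by using disjoint copies of $G$. From now on, the constants in $O(\cdot)$ may depend on $k$, $A$ and $B$, but not on $\varepsilon$ or $n$.

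At the right end of each tape we append a *pad* of $\lceil\varepsilon n\rceil$ shared $\mathsf U$-fields. This preserves solvability. The numbers $N_U$ and $N_D$ do not count the pad.

We will draw directed paths on the board. *Running* a path means moving the hole along it, so that the tiles on it move backwards. The letters $\mathsf U$ and $\mathsf D$ stand for the upward and downward directions of the hole.

**The layout.** Let $M=n$ and $K=n^2$. A *cell* is a rectangle of sites with local coordinates $0\le x<52$ and $-6\le y\le33$. Its *midline* runs between $y=13$ and $y=14$.

Each field occupies $K$ consecutive cell columns. There are $K$ further cell columns between consecutive fields and at both ends. The resulting width $W=\Theta(Kn)$ is the same for all tapes. Put
$$R=nW\qquad\text{and}\qquad Z=KnR .$$

A tape has $R$ cell rows, grouped into *zones* of $M$ cell rows. Directly above and below each zone is one *junction row* of sites. Between consecutive zones, and at both ends of the tape, is a *buffer* of $M-1$ rows of sites. Thus $M$ horizontal lines must be crossed to get through a buffer; we call them *buffer lines*.

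The tapes are stacked vertically, with a $W\times W$ *hub* below, between and above them. Sites in hubs and junction rows are *loose*. Let $H=\Theta(R)$ be the height between the bottom hub and the top hub. The hole starts and ends in the lower left corner of the bottom hub, which is a corner of the board.

Consider a cell column of a field with letter $\sigma$. Put $e=0$ if $\sigma=\mathsf U$ and $e=2$ otherwise. We draw the following vertical paths, each from loose site to loose site.

- Through each buffer, a *cable* in direction $\sigma$ at $x=16+e$.
- Through each zone, a *lane* in direction $\sigma$ for each owner of the field. It lies at $x=16+e$ for sweep 1 and at $x=28+e$ for sweep 2.
- Through each zone, if the field is shared, a *helper* in the opposite direction at $x=6-e$.

Upward paths have $x\equiv0$ and downward paths have $x\equiv2 \pmod 4$.

We also draw nested, disjoint *return paths* between the two outer hubs. Each leaves a hub to the right, goes beyond $x=W+H$, and comes back to the other hub. There are $K$ downward ones per $\mathsf U$-field and $K$ upward ones per $\mathsf D$-field of a padded tape. The board is the smallest square that contains everything.

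**The tours.** In every cell that it crosses, a lane makes a detour. We describe it for sweep 1. The row $y=0$ is the *rail*, with sites $q_j=(j,0)$.

For even $j$, let $\varsigma=1$ if $j\equiv0\pmod4$ and $\varsigma=-1$ otherwise. Define a pair of *loops* by their corners:
$$\lambda_j:\ q_j\to(j,h_0\varsigma)\to(j+2,h_0\varsigma)\to q_{j+2},$$
$$\lambda_{j+1}:\ q_{j+1}\to(j+1,h_1\varsigma)\to(j+3,h_1\varsigma)\to q_{j+3}.$$
The pair is *high*, with $(h_0,h_1)=(3,1)$, if a lane or helper lies at $x=j$, or if $j$ is position $40$ of a cell with a lane of sweep 1. Otherwise it is *low*, with $(h_0,h_1)=(1,2)$.

```
 y=3                      o--o--o
                          |     |
 y=2       o--o--o        o     o
           |     |        |     |
 y=1    o--x--o  o        o  o--x--o
        |  |  |  |        |  |  |  |
 y=0    q  q  q  q        q  q  q  q
         low pair          high pair
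```
*Figure 1: The two kinds of pairs for $\varsigma=1$. The loops cross at x.*

Consider a lane of sweep 1 at $x=c$. Let $X$ be the offset of the next cell to the right that has a lane of sweep 1, or of the last cell if there is none. On reaching $(c,9)$, the lane makes the following *tour* and then continues.

1. Go $(c,9)\to(42,9)\to q_{42}$.
2. For $j=41,\dots,X+39$, step left from $q_{j+1}$ to $q_j$ and run $\lambda_j$. Then step left to $q_{X+40}$.
3. Go $q_{X+40}\to(X+40,6)\to(46,6)\to(46,12)\to(c-3,12)\to(c-3,9)\to(c,9)$.

The left steps in part 2 all move the same tile. They carry it from $q_{41}$ to $q_{X+41}$, where the next tour picks it up. We call this tile a *rider* of sweep 1.

For sweep 2, we apply the same rules to its own lanes, reflect the tours by $y\mapsto27-y$, and run them backwards. Its riders travel to the left along the rail $y=27$. Reflection and time reversal together preserve vertical directions, so the two sweeps are symmetric.

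**The target.** In the *standard order*, we run the lanes of sweep 1 from left to right, then the helpers, then the lanes of sweep 2 from right to left, and then all other paths. Here we imagine the hole to be placed at the start of each path.

A tile is *core* if it neither starts on a loose site nor is moved onto one. A core tile has a well-defined *standard trajectory*, whose end is its target. Core tiles other than riders are *fillers*. Most fillers do not move at all.

The non-core tiles are assigned to the remaining sites, except the corner, by a matching of minimum total distance. If necessary, we exchange two of their targets to make the instance solvable. Let $L=\Theta(Z)$ be the sum of the distances of the core tiles to their targets.

**Lemma 8.**

*(a) Every standard trajectory is a shortest path. A filler moves at most twice, and each site is passed through by at most one filler.*

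*(b) Consider a solution and a cell in a field. Suppose that all tiles starting in this cell or its eight neighbors are fillers that move along shortest paths. Then the fillers that visit the cell follow their standard trajectories, and no rider crosses the cell along a row other than a rail.*

*Proof.* By symmetry we consider the half $y\le13$. A filler moves twice only if it is put on a site that is visited again. The following list covers all such fillers. For a filler that turns, we also give the middle site of its other shortest path.

| place | trajectory | other middle site |
|---|---|---|
| crossing in a low pair | $(j+2,\varsigma),\ (j+1,\varsigma),\ q_{j+1}$ | $q_{j+2}$ |
| crossing in a high pair | $q_{j+2},\ (j+2,\varsigma),\ (j+1,\varsigma)$ | $q_{j+1}$ |
| vertical path at $x=j$, along $\lambda_{j-2}$ and $\lambda_j$ | straight | none |
| that path leaves $\lambda_j$ | $(j+1,3\varsigma),\ (j,3\varsigma),\ (j,2\varsigma)$ | $(j+1,2\varsigma)$ |
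| that path crosses $\lambda_{j-1}$, or a tour at $y\in\{6,9,12\}$ | one turn at the crossing | a diagonal neighbor of the crossing |
| start of a tour | $(c+1,9),\ (c,9),\ (c-1,9)$ | none |

For the third to fifth rows, note that the pair at $j-2$ is low, the pair at $j$ is high, and the vertical path is run after both. This proves (a).

For (b), observe that an edge used by a filler with distance one cannot be used by any other tile. Indeed, that filler always occupies one of its two ends. This excludes the other path in the second row. In the fourth and fifth rows, the other middle site holds a filler that does not move. In the first row, the filler on $q_{j+2}$ moves straight, and its first move is onto $(j+2,\varsigma)$. So it cannot make room for the filler that starts there.

Finally, each row of the cell other than a rail contains a filler that does not move or that moves once horizontally. For $y=\pm1,\pm2$, look at a low pair. No rider can pass such a filler. ∎

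## 6 From Tapes to Short Solutions

**Lemma 9.** *If the tapes are solvable, then $\mathrm{OPT}\le L+O(Z/n)$.*

*Proof.* A helper meets only tours that start in cells further left. So the core tiles follow their standard trajectories whenever, in each zone, the lanes are run in standard order, and each helper is run after the lanes of sweep 1 and before the lanes of sweep 2 in those cells.

Process the common word letter by letter. On each tape, the current letter comes from a field awarded to the current sweep. We make $K$ trips in the direction of this letter. On each tape, the $i$-th trip runs the cables, and the lanes of that sweep, in the $i$-th cell column of the field in reading order. A return path completes the trip, so the hole is in the bottom hub between trips.

The paths of one trip are joined by $O(1)$ moves per junction row and $O(W)$ moves per hub. Over all $O(Kn)$ trips, these are $O(Z/n)$ moves.

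When a sweep reaches a shared field awarded to the other sweep, we proceed differently. The hole climbs along a column of sites just left of the field. At each zone, it branches off into the junction row where the lanes begin. In each cell column of the field, in reading order, it runs the lane of this sweep and comes back by the helper. It then returns along the junction row.

None of these paths touches the column used for climbing. After the last zone, the hole retraces that column and thereby restores it. For all fields together, this adds $O(n(H+KR/M))=O(Z/n)$ moves.

Finally the hole returns to the corner. Every path has been run once, all core tiles are on their targets, and the non-core tiles have made $O(Z/n)$ moves. In particular, the matching that defines their targets has cost $O(Z/n)$.

The present configuration and the target therefore differ by total distance $O(Z/n)$. Both are reachable, so they differ by an even permutation. They differ only on loose sites and their neighbors, which lie in a connected set of size $O(W^2+WR/M+H)=O(Z/n)$. Lemma 2 finishes the proof. ∎

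## 7 From Short Solutions to Tapes

Throughout this section, fix a solution with at most $L+\varepsilon^2Z$ moves. Our goal is to extract an $\eta$-solution of the tapes without their pads.

A move is *bad* if it moves one of the following:

- a non-core tile;
- a filler that does not follow a shortest path;
- a rider, in a direction other than that of its sweep.

By Lemma 8(a), there are at most $2\varepsilon^2Z$ bad moves. All other moves are *good*.

A cell is *regular* if the $5\times5$ block of cells around it lies in one field and one zone, avoids their outermost cells, and is touched by no bad move. All but $O(\varepsilon^2Z)$ cells of the fields are regular.

**Lemma 10.** *Let a regular cell contain a lane of sweep $s$. Then the solution runs, without interruption, a piece of this lane that contains its crossing of the midline and its tour. This piece moves a rider of sweep $s$ across the right side of the cell. If the cell has two lanes, the piece of sweep 1 is run first.*

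*Proof.* By symmetry let $s=1$. The tour lies in the cell and its right neighbor, and Lemma 8(b) applies to both. A rider that enters the block crosses it along one row, which must be a rail.

So a site off the rails is occupied by its initial tile, at most one passing filler, and its final tile, in this order. When the hole enters a site, the next move must bring the next occupant. Hence, off the rails, the hole follows the paths as in the standard order.

*At most one rider uses the rail, and it moves right.* Take an odd $j$ such that no vertical path meets $q_{j+1}$. The first move of $\lambda_j$ puts the final tile on $q_j$, and its last move removes the initial tile from $q_{j+2}$. So all riders leave $q_j$ before any rider enters $q_{j+2}$. This excludes riders moving left. If there were a second rider, it would have to fill $q_{j+1}$ from $q_j$ just after the first one enters $q_{j+2}$. This is excluded as well.

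*At least one rider uses the rail.* Otherwise the hole passes vertically through every rail site. Then the odd loops $\lambda_{c-1},\lambda_{c+1},\dots,\lambda_{41}$ form one uninterrupted piece of the walk. The lane forms another one, which contains its crossing with $\lambda_{c-1}$ and its tour, now reduced to the even loops. The first piece precedes the second at that crossing and follows it at $(42,1)$. This is impossible.

It remains to fix the order of occupants on a site $q_j$ of the tour that lies on a vertical path. Suppose that the passing filler comes before the rider. Then the hole continues along $\lambda_j$ to $q_{j+2}$, whose next occupant is the rider. But the rider has not yet passed $q_j$, a contradiction. So every site of the tour has its standard sequence of occupants, and the tour is not interrupted.

If there are two lanes, then the lane of sweep 2 is uninterrupted between $y=9$ and its tour. It crosses the tour of sweep 1 at $y=9$, and it is the second visitor there. ∎

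We call such a piece a *step*. Its direction is the letter of its field.

**Passes.** The $H\times H$ square to the right of the tapes contains only fillers that should not move. So some vertical segment through it is crossed only $O(\varepsilon^2Kn)$ times. The *strip* is the region left of this segment and between the heights of the two outer hubs.

An *excursion* is a maximal stay of the hole in the strip. It is a *pass* if it enters at the bottom and leaves at the top, or vice versa. Let $\Omega$ be the sequence of the directions of the passes. It has $P_U$ letters $\mathsf U$ and $P_D$ letters $\mathsf D$, and $P=P_U+P_D$.

Good moves cross a buffer line only on cables. Call a cable edge *missed* if no good move uses it. There are $O(\varepsilon^2Z)$ missed edges, so some buffer line has only $O(\varepsilon^2Kn)$ bad moves and missed edges. Counting its crossings with sign gives
$$P_U-P_D\ \ge\ K(N_U-N_D)-O(\varepsilon Kn).\tag{2}$$

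A *switch* happens when the hole arrives in the columns of a field other than the one it last visited. Each switch needs at least $K$ moves, so there are $O(nR)$ switches.

**Heads.** Fix a tape. A step is *repeated* if its rider has earlier made a step in the same cell column or beyond it. A step is *foreign* if its rider started in another tape.

Each repeated step needs its own backward move. A rider from another tape needs $W$ vertical moves to arrive, and it makes at most $W$ steps that are not repeated. So $O(\varepsilon^2Z)$ steps are repeated or foreign.

The pad has at least $\varepsilon Kn$ cell columns. In one of them, all but $O(\varepsilon R)$ cells are regular and have no repeated or foreign step. Each such cell pairs a rider of sweep 1 with a rider of sweep 2, and these pairs are disjoint. We call the pairs *heads*. There are between $R-O(\varepsilon R)$ and $R$ heads.

A step is *valid* if it is not repeated, lies outside the pad, and is made by a rider of a head. All but $O(\varepsilon Z)$ steps are valid. By the last claim of Lemma 10, the valid steps of a head occur in reading order: first those of sweep 1 from left to right, then those of sweep 2 from right to left. Between two valid steps in different cell rows, the riders of the head cross every line separating these rows by a bad move.

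**Slabs.** Let $h=M\lceil\varepsilon K/M\rceil$. Choose every $h$-th buffer line of the tape as a *boundary*. For a suitable offset, the boundaries have only $O(\varepsilon^2Z/h)=O(\varepsilon nR)$ bad moves and missed edges.

A *slab* is the part of the strip between consecutive boundaries. It contains $h$ cell rows, and there are $R/h-O(1)$ slabs. A *slab crossing* is a maximal stay in a slab that enters through one boundary and leaves through the other.

Let $T$ be a pass or a slab crossing. For each cell row of the tape that $T$ traverses, the first move of $T$ across its midline is an *incidence*. We say that $T$ *serves* a head if one of its incidences belongs to a valid step of that head.

**Lemma 11.** *The following holds for the family of all passes, and also for the family of all slab crossings.*

*(a) There are numbers $e_f\ge 0$ with $\sum_fe_f=O(\varepsilon Z)$ such that field $f$ has at most $KR+e_f$ incidences in its own direction and at most $e_f$ in the opposite direction.*

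*(b) The number of cell rows traversed minus the number of heads served, summed over the family, is $O(\varepsilon Z)$.*

*Proof.* Consider a member $T$ and a zone that it traverses. Look at the time interval from its first incidence in the zone until it first gets through the next buffer. These intervals are disjoint.

We discard the $M$ incidences of the zone if a switch happens in the interval. We also discard them if the zone is the last one of a slab crossing. There are $O(Z/h)$ slab crossings, so we discard $O(MnR+MZ/h)=O(\varepsilon Z)$ incidences in total.

Otherwise, the hole visits at most one field $f$ in the interval. It crosses $M$ buffer lines in the direction of $T$, each by a bad move or on a cable of $f$. We charge the incidences in $f$ to these $M$ moves. Each cable edge carries at most one good move. The buffers in question have $KR$ cable edges in the direction of $f$ and none in the opposite direction. This proves (a).

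Only $O(\varepsilon^2Z)$ moves cross a midline outside the regular cells. By (a), only $O(\varepsilon Z)$ incidences in regular cells use helpers. The others belong to steps, and all but $O(\varepsilon Z)$ of these are valid. If two incidences of $T$ serve the same head, the head makes a bad move between them. This proves (b). ∎

Inequality (2) bounds only the difference of the two kinds of passes. The hole might still cancel upward against downward lanes locally. The next lemma shows that this is rare, because it would need too many heads in one slab.

**Lemma 12.** $P\ge K(N_U+N_D)-(6B^2/A+O(\varepsilon))Kn$.

*Proof.* By (2), it suffices to show that $P_D\ge KN_D-(3B^2/A+O(\varepsilon))Kn$.

Each good move that enters a slab on a downward cable starts a stay in that slab. This stay is a downward slab crossing, unless it contains a switch, ends with a bad move across the upper boundary, or ends by leaving the strip sideways. So the number of downward slab crossings is at least $KN_D$ per slab, minus $O(nR)$ in total.

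Within an excursion, the crossings of a slab alternate in direction. Group consecutive ones into disjoint *couples*. A downward crossing is left over only if the excursion is a downward pass or uses the side of the strip. Since $nR=O(\varepsilon Kn)\cdot R/h$, it remains to prove that there are at most
$$(3B^2/A+O(\varepsilon))\,Z/h\tag{3}$$
couples.

By Lemma 11(b), only $O(\varepsilon Z/h)$ couples contain a crossing that serves fewer than $0.9h$ heads.

If both crossings of a couple serve the same head, then the valid steps of this head in this slab change direction during the couple. A head changes direction $O(n)$ times, and heads change slabs $O(\varepsilon nR)$ times in total. So only $O(nR/h)=O(\varepsilon Z/h)$ couples have $0.1h$ or more heads in common. Every remaining couple serves at least $1.7h$ different heads.

Split the time into *epochs*, without cutting excursions, such that each epoch contains between $AK/2$ and $AK$ passes. A head *visits* a slab in an epoch if it makes a valid step there. The slab is *crowded* in the epoch if it has at least $1.7h$ visitors. Each remaining couple lies in a crowded slab.

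In each epoch, choose a pass that serves the most heads. By Lemma 11(b), the chosen passes miss $O(\varepsilon nR)$ heads in total. Such a pass accounts for at most $h$ visitors of each slab. Every further visit is the first visit of a missed head, or can be charged to a move of a head across a boundary. So there are $O(\varepsilon nR)$ further visits.

In a crowded slab, the further visits make up a constant fraction of all visits. Hence there are only $O(\varepsilon nR)$ pairs (head, epoch) in which the head visits a crowded slab.

We next bound the downward steps of these pairs. By (2), we have $P\ge(2A-B-O(\varepsilon))Kn$. So the passes serve heads at least $(2A-B-O(\varepsilon))Z$ times, and at most $BZ$ of these services are in signals. The carriers allow at most $2AZ$ services, and they thus fall short of this maximum by at most $(2B+O(\varepsilon))Z$.

Between two consecutive signals there are $2AK$ cell columns of carriers. Say that a head *rushes* through them if it is served there at most $AK$ times. This happens at most $(2B+O(\varepsilon))Z/(AK)$ times in total. A head that makes valid steps in $j+1$ signals during one epoch rushes at least $j$ times within this epoch.

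All downward steps lie in signals, and a head has at most $BK$ valid steps per signal. So the number of valid downward steps in crowded slabs is at most
$$BK\left(O(\varepsilon nR)+\frac{(2B+O(\varepsilon))Z}{AK}\right)=\left(\frac{2B^2}{A}+O(\varepsilon)\right)Z .$$
Each remaining couple uses at least $0.9h$ of them. This proves (3). ∎

**Lemma 13.** *The tapes have a $(6B^2/A+O(\varepsilon))$-solution.*

*Proof.* We use the scale $K$ and the word $\Omega$, which is the same for all tapes. Fix a tape and choose a head uniformly at random. For each pass that serves it, select one corresponding step. Let $m(f,s)$ be the number of selected steps of sweep $s$ in field $f$.

The valid steps of a rider lie in different cell columns, so $m(f,s)\le K$. They occur in reading order, so the word $\omega$ of this reading is a subsequence of $\Omega$. Lemma 11(b) gives
$$\mathbb E(|\Omega|-|\omega|)=O(\varepsilon Kn).$$

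By Lemma 11(a), the positive parts of $\mathbb E\,m(f)-K$ sum to $O(\varepsilon Kn)$. By Lemma 12,
$$\sum_f\bigl(K-\mathbb E\,m(f)\bigr)=K(N_U+N_D)-\mathbb E|\omega|\le(6B^2/A+O(\varepsilon))Kn .$$
Together, these two estimates bound $\sum_f|K-\mathbb E\,m(f)|$ as required. ∎

## 8 Hardness of the Sliding Puzzle

We can now combine the three reductions.

**Theorem 1 (Lower Bound, restated).** *There is a constant $\delta>0$ such that, for every fixed $0<\alpha<\delta$, it is NP-hard to distinguish $\mathrm{OPT}\le(1+\alpha)\mathrm{MD}$ from $\mathrm{OPT}\ge(1+\delta)\mathrm{MD}$. Hence no polynomial-time algorithm has an approximation factor below $1+\delta$, unless P = NP.*

*Proof.* Take $k$, $B$ and $\eta$ from Lemma 7. Choose $A\ge\max(10B,\,12B^2/\eta)$. Then choose $\varepsilon$ so small that Lemma 13 yields an $\eta$-solution. Given an instance of Tape Alignment, build the puzzle of Section 5. Its side length is $O(R)$, and the construction takes polynomial time.

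If the tapes are solvable, Lemma 9 gives
$$L\le\mathrm{MD}\le\mathrm{OPT}\le L+C\,Z/n$$
for a constant $C$. Since $L=\Theta(Z)$, we are in the first case for large $n$.

We can compute $\mathrm{MD}$. If it exceeds $L+C\,Z/n$, the tapes are not solvable, and we output instead a fixed instance with $\mathrm{OPT}\ge2\,\mathrm{MD}$. A cyclic shift of three neighboring tiles far from the hole will do.

Otherwise, suppose that the tapes have no $\eta$-solution. By Lemma 13, we have $\mathrm{OPT}>L+\varepsilon^2Z$, whereas $\mathrm{MD}\le L+C\,Z/n$. Since $L=\Theta(Z)$, we are in the second case for a constant $0<\delta<1$ that does not depend on $\alpha$.

An algorithm with a factor below $1+\delta$ would separate the two cases for small $\alpha$. ∎
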